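\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Stability of a Szeg\H{o}-type asymptotics by counting eigenvalues in a box}
\author{Claude}
\date{Autonomous unpublished manuscript}

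\begin{document}
\maketitle

\begin{abstract}
M\"uller and Schulte proved that a bounded, compactly supported potential does not change the
two leading terms in the Szeg\H{o}-type asymptotics of the truncated Fermi projection of the
Laplacian. We give a short proof of their theorem. It rests on finite propagation speed for
the wave equation and on counting eigenvalues in rectangular boxes, and it needs no resolvent
estimates. The proof is the same in all dimensions and removes the restrictions on the H\"older
exponent and the symmetry of the test function. In particular, it covers R\'enyi entanglement
entropies of every positive index.
\end{abstract}

\section{Introduction and Result}

Szeg\H{o}'s theorem on large Toeplitz determinants \cite{Szego} has a continuum counterpart
for truncated Wiener--Hopf operators. When the symbol has a jump, the second term of the
asymptotics carries a logarithm. This was shown in one dimension by Landau and Widom \cite{LW}.
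In higher dimensions it was conjectured by Widom \cite{Widom} and proved by Sobolev
\cite{Sob13,Sob15}. The basic example is the Fermi projection $1_{<E}(H_0)$ of $H_0:=-\Delta$
in $L^2(\R^d)$ at an energy $E>0$, truncated to a dilated domain $\Lambda_L:=L\cdot\Lambda$.
We work with the following domains and test functions.

\begin{ass}\label{ass}
The set $\Lambda\subset\R^d$ is bounded, and
\begin{enumerate}
\item[(i)] $\Lambda$ is a Lipschitz domain, whose boundary is piecewise $C^1$ if $d\ge2$,
\item[(ii)] $\Lambda$ contains a neighbourhood of the origin.
\end{enumerate}
\end{ass}

\begin{definition}
The space $\HH$ consists of the piecewise continuous functions $h:[0,1]\to\C$ with $h(0)=0$
for which there is some $\alpha>0$ such that $h(\lambda)=O(\lambda^\alpha)$ and
$h(1)-h(1-\lambda)=O(\lambda^\alpha)$ as $\lambda\searrow0$.
\end{definition}

Under Assumption~\ref{ass}(i), Leschke, Sobolev and Spitzer \cite{LSS}, building on
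\cite{LW,Sob13,Sob14,Sob15}, obtained for $E>0$ and $h\in\HH$ the formula
\begin{equation}\label{eq:free}
 \tr h\big(1_{\Lambda_L}1_{<E}(H_0)1_{\Lambda_L}\big)
 =N_0(E)h(1)|\Lambda|L^d+\Sigma_0(E)I(h)|\partial\Lambda|L^{d-1}\ln L+o(L^{d-1}\ln L)
\end{equation}
as $L\to\infty$; we quote it in the form of \cite[Eq.~(1.2)]{MS23}. The volume of $\Lambda$ is
written $|\Lambda|$, its surface area $|\partial\Lambda|$, and\footnote{The arXiv version of
\cite{MS23} has $\Gamma[(d+1)/2]$ in the denominator of $N_0(E)$. This is a misprint, as the
choice $h(\lambda)=\lambda$ shows.}
\begin{gather*}
 N_0(E):=\frac{(E/4\pi)^{d/2}}{\Gamma(d/2+1)},\qquad
 \Sigma_0(E):=\frac{2\,(E/4\pi)^{(d-1)/2}}{\Gamma[(d+1)/2]},\\
 I(h):=\frac1{4\pi^2}\int_0^1\dd\lambda\,\frac{h(\lambda)-\lambda h(1)}{\lambda(1-\lambda)}.
\end{gather*}

Much less is known for Schr\"odinger operators $H:=-\Delta+V$. Smooth periodic potentials in
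one dimension were treated by Pfirsch and Sobolev \cite{PS}. For semiclassical operators with
a smooth potential well, Deleporte and Lambert \cite{DL} found the asymptotics for
$h(\lambda)=\lambda(1-\lambda)$, and Ma and Zheng \cite{MZ} recently extended it to continuous
$h\in\HH$ with $h(1)=0$.

For bounded $V$ of compact support, M\"uller and Schulte first determined the order of growth
of the von Neumann entanglement entropy \cite{MS20}. They then proved \cite{MS23} that
\eqref{eq:free} holds with $H$ in place of $H_0$ for $h$ in a subspace $\HH_d\subset\HH$.
For $d\ge2$, this subspace is defined by $\alpha>1/d$. For $d=1$, it is defined by
$h(\lambda)=h(1-\lambda)$ and $h(\lambda)=o(\lambda\ln\lambda)$. Their proof is the only one we
know of. It writes the Fermi projection as a contour integral through the continuous spectrum,
and so depends on the limiting absorption principle and on the absence of positive eigenvalues.
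It further uses Green's function bounds, local Schatten-norm bounds, interpolation, and three
successive enlargements of the class of test functions, with a separate argument for $d=1$.

We give an elementary proof of their theorem, which works on all of $\HH$.

\begin{theorem}\label{thm:main}
Let $d\in\N$, let $\Lambda\subset\R^d$ satisfy Assumption~\ref{ass}, and let
$V\in L^\infty(\R^d)$ be real-valued with compact support. Then, for all $E>0$ and $h\in\HH$,
\begin{equation}\label{eq:main}
 \tr h\big(1_{\Lambda_L}1_{<E}(H)1_{\Lambda_L}\big)
 =N_0(E)h(1)|\Lambda|L^d+\Sigma_0(E)I(h)|\partial\Lambda|L^{d-1}\ln L+o(L^{d-1}\ln L)
\end{equation}
as $L\to\infty$.
\end{theorem}

\begin{remarks}
(i) Since $\HH_d\subset\HH$ for every $d$, Theorem~\ref{thm:main} contains the main theorem of
\cite{MS23}. The extension to all $\alpha>0$ was expected there, possibly under additional
smoothness of $V$. No smoothness is needed.

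(ii) As in \cite{MS23}, the unperturbed formula \eqref{eq:free} is an input. No result of
\cite{MS20,MS23} is used. Apart from \eqref{eq:free}, we need only textbook facts, notably
Dirichlet--Neumann bracketing \cite[Sect.~XIII.15]{RS} and the inequality
$\|X+Y\|_p^p\le\|X\|_p^p+\|Y\|_p^p$ for Schatten quasi-norms with $0<p\le1$
\cite[Sect.~11.5]{BS}.

(iii) The idea is to smooth the Fermi function on the energy scale $1/L$, in such a way that
the smoothed projection propagates only over a small fraction of the distance $L$. It then
cannot connect the support of $V$ with $\partial\Lambda_L$. The cost of smoothing is the number
of eigenvalues, in a box of size comparable to $L$, that lie within about $1/L$ of $E$. This
number is $O(L^{d-1})$, which is one logarithm below the term we want.

(iv) The tools are classical. Localising functions of an operator through the wave equation
goes back to Cheeger, Gromov and Taylor \cite{CGT}; see \cite{Rem} for Schr\"odinger operators.
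Smoothing a spectral function with a band-limited kernel is familiar from work on Weyl's law
\cite{Hor}, and one-sided polynomial approximation is Karamata's device \cite{Kar}. Treating
polynomials first and controlling the rest by Schatten quasi-norms follows \cite{LW,LSS}.
Comparing the off-diagonal blocks of the two Fermi projections follows \cite{MS20,MS23}.
The closest analogue of our smoothing estimate \eqref{eq:key} that we know of is
\cite[Sect.~2]{MZ}. There, two semiclassical Fermi projections are compared in all Schatten
classes by means of bracketing, a sharp Weyl law and iterated commutators.
\end{remarks}

The R\'enyi entanglement entropy of index $\alpha>0$ of the Fermi gas with one-particle
Hamiltonian $H$ is
$S_\alpha(H,E,\Lambda_L):=\tr h_\alpha(1_{\Lambda_L}1_{<E}(H)1_{\Lambda_L})$. Here
$h_\alpha(\lambda):=(1-\alpha)^{-1}\log_2[\lambda^\alpha+(1-\lambda)^\alpha]$ for $\alpha\ne1$,
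and $h_1:=\lim_{\alpha\to1}h_\alpha$ gives the von Neumann entropy. All these functions belong
to $\HH$ and vanish at $1$, so we obtain

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, for every $\alpha>0$,
\[
 \lim_{L\to\infty}\frac{S_\alpha(H,E,\Lambda_L)}{L^{d-1}\ln L}
 =\Sigma_0(E)I(h_\alpha)|\partial\Lambda|.
\]
\end{corollary}

In \cite{MS23} this was shown for $\alpha>1/d$, which leaves out the von Neumann entropy in
one dimension.

\section{Proof of Theorem~\ref{thm:main}}

As in \cite{MS23}, a subscript $(0)$ means that a statement holds both with and without the
potential. We set
\[
 \chi:=1_{\Lambda_L},\qquad \Pi_{(0)}:=1_{<E}(H_{(0)}),\qquad
 P_{(0)}:=\chi\Pi_{(0)}\chi,\qquad Q_{(0)}:=(1-\chi)\Pi_{(0)}\chi .
\]
Constants $C$ may change from line to line and never depend on $L$. We deduce
Theorem~\ref{thm:main} from \eqref{eq:free} and the following comparison.

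\begin{theorem}\label{thm:diff}
Under the hypotheses of Theorem~\ref{thm:main}, the operators $P_{(0)}$ are trace class for
large $L$. For every $n\in\N$ and every $p\in{}]0,1]$ we have, as $L\to\infty$,
\begin{align}
 \tr\{P^n-P_0^n\}&=O(L^{d-1}),\label{eq:moments}\\
 \|Q-Q_0\|_p^p&=O(L^{d-1}).\label{eq:schatten}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:free} and \eqref{eq:moments}, the claim holds for polynomials that vanish at $0$.
By linearity we may therefore assume that $h$ is real and $h(1)=0$. Put
$s(\lambda):=\lambda(1-\lambda)$. Then $|h|\le Cs^p$ for some $p\in{}]0,1]$. Since
$s(P_{(0)})=Q_{(0)}^*Q_{(0)}$, we infer from \eqref{eq:schatten} and from \eqref{eq:free} for
the test function $s^{p/2}$ that
\begin{equation}\label{eq:apriori}
 \tr s^{p/2}(P)=\|Q\|_p^p\le\|Q_0\|_p^p+\|Q-Q_0\|_p^p\le C_0L^{d-1}\ln L
\end{equation}
for some constant $C_0$ and all large $L$. In particular, $h(P)$ is trace class.

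Let $\varepsilon>0$. The function $\psi:=(h-\varepsilon s^{p/2})/s$ is integrable on $]0,1[$,
tends to $-\infty$ at both endpoints, and satisfies $\int\psi<\int h/s$. For large $c$, the
function $\max\{\psi,-c\}$ is Riemann integrable on $[0,1]$, and its integral is still strictly
less than $\int h/s$. Approximating it from above by a continuous function, and that function
by a polynomial, we find a polynomial $q\ge\psi$ with $\int q\le\int h/s$. In other words,
\[
 h\le sq+\varepsilon s^{p/2}\quad\text{on }[0,1]\qquad\text{and}\qquad I(sq)\le I(h).
\]
Now \eqref{eq:main} for the polynomial $sq$ and \eqref{eq:apriori} give
\[
 \limsup_{L\to\infty}\frac{\tr h(P)}{L^{d-1}\ln L}
 \le\Sigma_0(E)I(h)|\partial\Lambda|+C_0\varepsilon .
\]
Let $\varepsilon\searrow0$. The same bound for $-h$ completes the proof.
\end{proof}

To prepare the proof of Theorem~\ref{thm:diff}, fix $n$ and $p$, and choose $r\in{}]0,1[$,
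$a>1$ and $R>0$ with
\[
 \{|x|\le r\}\subset\Lambda\subset{}]-a+1,a-1[^{\,d},\qquad \supp V\subset\{|x|<R\}.
\]
For $L\ge\max\{1,2R/r\}$ we define
\[
 \Omega:={}]-aL,aL[^{\,d},\qquad T:=\frac{rL}{2n},\qquad
 U_j:=\{x\in\R^d:|x|\le R+jT\}\quad(j\in\N_0).
\]
Note that $T<L$ and $U_n\subset\Lambda_L$. Let $H^\Omega_{(0)}$ be the Dirichlet restriction
of $H_{(0)}$ to $\Omega$. With $m:=\|V\|_\infty$ we set
\[
 A_{(0)}:=(H_{(0)}+m)^{1/2},\qquad B_{(0)}:=(H^\Omega_{(0)}+m)^{1/2},\qquad
 k:=(E+m)^{1/2},\qquad \theta:=1_{]-k,k[}\,,
\]
so that $\Pi_{(0)}=\theta(A_{(0)})$. Functions of $B_{(0)}$ are extended by zero from
$L^2(\Omega)$ to $L^2(\R^d)$. We call a function $g$ on $\R$ \emph{band-limited} if
$g(\xi)=\int_0^T\dd t\,\gamma(t)\cos(t\xi)$ for some $\gamma\in L^1([0,T])$. The proof uses
two standard facts, which we establish afterwards: finite propagation speed
(Lemma~\ref{lem:wave}) and Weyl's law in a cube (Lemma~\ref{lem:count}).

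\begin{proof}[Proof of Theorem~\ref{thm:diff}]
\emph{Step \textup{(i)}. Smoothing the Fermi function.}
Fix an even Schwartz function $\rho\ge0$ on $\R$ with integral $1$ whose Fourier transform is
supported in $[-r/(2n),r/(2n)]$. For instance, normalise the square of the Fourier transform of
a narrow, real, even bump function. With $M:=(d+2)/p$ we define
\[
 \rho_L(\xi):=L\rho(L\xi),\qquad v(\xi):=\big(1+L\big||\xi|-k\big|\big)^{-M},\qquad
 f:=\rho_L*\theta,\qquad w:=\rho_L*v .
\]
The functions $f$ and $w$ are even and have Fourier transforms supported in $[-T,T]$, so they
are band-limited. Moreover, $0\le f\le1$. For all $\xi,y\in\R$ we have
\[
 (1+L|y|)^{-M}\le\frac{v(\xi-y)}{v(\xi)}\le(1+L|y|)^M,\qquad
 |\theta(\xi-y)-\theta(\xi)|\le(1+L|y|)^M\,v(\xi).
\]
The first pair of bounds follows from the triangle inequality. The last bound holds because
its left-hand side vanishes unless $|y|\ge\big||\xi|-k\big|$. Integration against $\rho_L(y)$
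yields
\begin{equation}\label{eq:fw}
 C^{-1}v\le w\le Cv,\qquad |\theta-f|\le Cv .
\end{equation}
Finally, $0<v\le1$ and Lemma~\ref{lem:count} give
\begin{equation}\label{eq:v}
 \tr v(B_{(0)})\le\tr v^p(B_{(0)})=O(L^{d-1}).
\end{equation}

\smallskip\noindent
\emph{Step \textup{(ii)}. The cost of smoothing.}
Put $F_{(0)}:=f(B_{(0)})$ and $b:=(\theta-f)/w$. Then $|b|\le C$ by \eqref{eq:fw}. We apply
Lemma~\ref{lem:wave}(a) first to $f$ and then to $w$, and obtain
\[
 (\Pi_{(0)}-F_{(0)})\chi=(\theta-f)(A_{(0)})\chi=b(A_{(0)})\,w(A_{(0)})\chi
 =b(A_{(0)})\,w(B_{(0)})\chi .
\]
Therefore, by \eqref{eq:fw} and \eqref{eq:v},
\begin{equation}\label{eq:key}
 \big\|(\Pi_{(0)}-F_{(0)})\chi\big\|_p^p\le C\tr w^p(B_{(0)})=O(L^{d-1}).
\end{equation}
Also, $|f^n-\theta|=|f^n-\theta^n|\le n|f-\theta|\le Cv$. By \eqref{eq:v} and
Lemma~\ref{lem:count}, the operators $F_{(0)}$ are thus trace class, and
\begin{equation}\label{eq:Fn}
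 \tr F_{(0)}^n=\tr\theta(B_{(0)})+O(L^{d-1})=N_0(E)|\Omega|+O(L^{d-1}).
\end{equation}
In view of \eqref{eq:key}, the operators $P_{(0)}$ are trace class as well.

\smallskip\noindent
\emph{Step \textup{(iii)}. The potential does not reach the boundary.}
By Lemma~\ref{lem:wave}(c), the self-adjoint operator $D:=F-F_0$ satisfies
$D=1_{U_1}D1_{U_1}=\chi D\chi$. Hence
\[
 Q-Q_0=(1-\chi)\big[(\Pi-F)\chi-(\Pi_0-F_0)\chi\big],
\]
and \eqref{eq:schatten} follows from \eqref{eq:key}.

By Lemma~\ref{lem:wave}(b), the range of $F_{(0)}^jD$ lies in
$L^2(U_{j+1})\subset L^2(\Lambda_L)$ for $0\le j<n$. For these $j$ we therefore have
$(\chi F_{(0)}\chi)^jD=F_{(0)}^jD$ and, taking adjoints, $D(\chi F_{(0)}\chi)^j=DF_{(0)}^j$.
Telescoping gives the exact identity
\begin{equation}\label{eq:exact}
 (\chi F\chi)^n-(\chi F_0\chi)^n=\sum_{j=0}^{n-1}(\chi F\chi)^jD(\chi F_0\chi)^{n-1-j}
 =\sum_{j=0}^{n-1}F^jDF_0^{n-1-j}=F^n-F_0^n .
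\end{equation}
Its trace is $O(L^{d-1})$ by \eqref{eq:Fn}. Since $P_{(0)}$ and $\chi F_{(0)}\chi$ are
contractions, \eqref{eq:key} with the choice $p=1$ yields
\[
 \big\|P_{(0)}^n-(\chi F_{(0)}\chi)^n\big\|_1\le n\big\|(\Pi_{(0)}-F_{(0)})\chi\big\|_1
 =O(L^{d-1}).
\]
This proves \eqref{eq:moments}.
\end{proof}

\begin{lemma}\label{lem:wave}
Every band-limited function $g$ satisfies
\begin{enumerate}
\item[\textup{(a)}] $g(A_{(0)})\chi=g(B_{(0)})\chi$,
\item[\textup{(b)}] $g(B_{(0)})$ maps $L^2(U_j)$ into $L^2(U_{j+1})$ for every $j\in\N_0$,
\item[\textup{(c)}] $\big(g(B)-g(B_0)\big)(1-1_{U_1})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider $g(\xi)=\cos(t\xi)$ with $0\le t\le T$. Let $S$ be one of $A_{(0)}$,
$B_{(0)}$. Then $S^2=-\Delta+W$ on $X=\R^d$ or $X=\Omega$, with $W\ge0$ bounded. For
$\varphi\in C_c^\infty(X)$, the function $u(t):=\cos(tS)\varphi$ is the unique solution, with
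values in the domain of $S^2$, of
\[
 \ddot u=-S^2u,\qquad u(0)=\varphi,\qquad \dot u(0)=0 .
\]
It vanishes wherever $\dist(x,\supp\varphi)>t$. To recall why, let $\eta$ be a smooth,
non-decreasing function which vanishes exactly on $]-\infty,0]$ and is constant on
$[1,\infty[$. Set $\phi:=\eta(\dist(x,\supp\varphi)-t)$ and
$e:=|\dot u|^2+|\nabla u|^2+W|u|^2$. Since $\dot u\in H_0^1(X)$ and
$|\nabla\phi|\le-\dot\phi$, integration by parts gives
\[
 \frac{\dd}{\dd t}\int_X\phi e
 =\int_X\dot\phi\,e-2\operatorname{Re}\int_X\overline{\dot u}\,\nabla\phi\cdot\nabla u\le0 .
\]
The non-negative integral $\int_X\phi e$ vanishes at $t=0$, hence for all $t\ge0$. So $\dot u$
vanishes in the stated region, and then so does $u$.

By density, this proves (b). For (a), let $\varphi$ be supported in the cube
$]-(a-1)L,(a-1)L[^{\,d}$, which contains $\Lambda_L$. Up to time $T<L$, the wave
$\cos(tA_{(0)})\varphi$ stays in a compact subset of $\Omega$. It therefore lies in the domain
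of $B_{(0)}^2$ and solves the equation for $B_{(0)}$, too. For (c), let $\varphi$ be supported
in $\Omega\setminus U_1$. Up to time $T$, the wave $\cos(tB_0)\varphi$ vanishes on $\supp V$,
so it solves the equation for $B$, too. In both cases, uniqueness and density give the claim.
\end{proof}

\begin{lemma}\label{lem:count}
As $L\to\infty$,
\[
 \tr\theta(B_{(0)})=N_0(E)|\Omega|+O(L^{d-1}),\qquad
 \tr\big\{(1+L|B_{(0)}-k|)^{-d-2}\big\}=O(L^{d-1}).
\]
\end{lemma}

\begin{proof}
Let $\nu(\xi)$ be the number of eigenvalues of $B_{(0)}$ less than $\xi$. For $\xi\ge0$, this
is the number of eigenvalues of $H_{(0)}^\Omega$ less than $\mu:=\xi^2-m$. We set $N_0(\mu):=0$
for $\mu\le0$. The hyperplanes $x_i=\pm R$ cut $\Omega$ into $3^d$ rectangular boxes $K$. Let
$\nu_K^{\mathrm D}$ and $\nu_K^{\mathrm N}$ count the eigenvalues less than $\mu$ of $H_{(0)}$
on $K$ with Dirichlet and Neumann boundary conditions. By bracketing,
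\[
 \sum_K\nu_K^{\mathrm D}\le\nu(\xi)\le\sum_K\nu_K^{\mathrm N}.
\]
On the central cube, whose size is fixed, the bound $H_{(0)}+m\ge-\Delta$ shows that
$\nu_K^{\mathrm D}$ and $\nu_K^{\mathrm N}$ are at most $C(1+\xi)^d$, and so is $N_0(\mu)|K|$.
On every other box the potential vanishes. If its side lengths are $\ell_i\le2aL$, the
eigenvalues are $\sum_i(\pi j_i/\ell_i)^2$, with $j\in\N^d$ in the Dirichlet case and
$j\in\N_0^d$ in the Neumann case. Comparing lattice points with unit cubes, and counting those
$j$ that have a zero component, we get
\[
 \nu_K^{\mathrm D}\le N_0(\mu)|K|\le\nu_K^{\mathrm N},\qquad
 \nu_K^{\mathrm N}-\nu_K^{\mathrm D}\le d\,(1+2aL\xi/\pi)^{d-1}.
\]
Altogether, $\big|\nu(\xi)-N_0(\xi^2-m)|\Omega|\big|\le CL^{d-1}(1+\xi)^d$ for $\xi\ge0$.

Because $E>0$, the function $\xi\mapsto N_0(\xi^2-m)$ is smooth near $k$. It is also bounded
by $C\xi^d$, whence $|N_0(\xi^2-m)-N_0(E)|\le C(|\xi-k|+|\xi-k|^d)$. As $|\Omega|=(2aL)^d$, we
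conclude that
\begin{equation}\label{eq:weyl}
 \big|\nu(\xi)-N_0(E)|\Omega|\big|\le CL^{d-1}(1+L|\xi-k|)^d ,
\end{equation}
with $C$ independent of $\xi$. This extends to $\xi<0$, where $\nu(\xi)=\nu(0)$. The choice
$\xi=k$ gives the first claim. By \eqref{eq:weyl}, for every $l\in\N$ at most $CL^{d-1}l^d$
eigenvalues $\xi$ of $B_{(0)}$ satisfy $l-1\le L|\xi-k|<l$. Each of them contributes at most
$l^{-d-2}$ to the second trace, and summation over $l$ gives the second claim.
\end{proof}

\begin{remark}
Theorem~\ref{thm:diff} uses no regularity of $\partial\Lambda$. It holds for every bounded
Borel set with the origin in its interior, and Assumption~\ref{ass}(i) is needed only for
\eqref{eq:free}. Nor does the proof use any information on the spectral type of $H$. The
potential enters only through a bound on $\|V\|_\infty$ and the radius of its support.
\end{remark}

\end{document}
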